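\documentclass[nonacm,acmsmall]{acmart}
\usepackage{enumitem}
\setcopyright{none}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Hardness of Sparse Navigability in Logarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A directed graph on a dataset is \textit{navigable} if greedy search reaches every data point from every other one. The sparsest such graph on $n$ points can be approximated within a factor $1+\ln n$, and a logarithmic loss is known to be unavoidable for unrestricted inputs. This hardness does not survive dimension reduction, because navigability depends on exact comparisons between distances. It therefore leaves room for a much better algorithm on Euclidean data of moderate dimension.

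We rule out such an algorithm, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every $\eps>0$, no polynomial-time algorithm achieves the ratio $(\log n)^{1-\eps}$ in dimension $O(\log n)$, or the ratio $(1-\eps)\ln n$ in dimension $O(\log^{2+\eps}n)$. The second ratio is optimal, including its leading constant. The first dimension is optimal in the sense that instances of dimension $o(\log n)$ can be solved exactly in time $2^{n^{o(1)}}$.

Both results come from one transference theorem. It converts a set system whose incidences are the signs of low-dimensional inner products into a dataset of almost the same dimension, in which most points must solve the given covering problem.
\end{abstract}

\keywords{nearest-neighbor search, navigability, hardness of approximation, sign-rank}

\maketitle

\section{Introduction}
\label{sec:introduction}

Many systems for nearest-neighbor search store a dataset $P\subset\R^d$ as a directed graph and answer a query by walking along edges that lead closer to it~\cite{malkov,diskann}. The minimal requirement for such a walk is that it succeed when the query is itself a data point. Graphs that meet this requirement are called \emph{navigable}. Their edges determine both the size of the index and the cost of a search step, so one wants as few edges as possible.

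The worst case is well understood. Arya and Mount~\cite{arya} obtain out-degree $2^{O(d)}$. Diwan et al.~\cite{diwan} show that $n$ points always admit average out-degree $n^{1/2+o(1)}$, and that the exponent $1/2$ cannot be lowered in logarithmic dimension. A particular dataset may need far fewer edges, which leads to the problem of finding its \emph{sparsest} navigable graph.

Conway et al.~\cite{conway} and Khanna, Padaki and Waingarten~\cite{khanna} related this problem to Set Cover. Each point has to cover all targets with its outgoing edges, so the greedy algorithm gives the ratio $1+\ln n$. Both papers give near-quadratic algorithms with ratio $O(\log n)$, and both prove that a logarithmic ratio is necessary in general. Chen and Zhang~\cite{chen} study fast constructions for the stronger notion of $\alpha$-navigability.

The hardness results leave the role of the dimension open. Any ordering of the pairwise distances can be realized in $\R^{n-1}$, but almost all orderings need dimension $\Omega(n)$~\cite{bilu}. A random projection preserves distances only approximately, and can change which graphs are navigable. Meanwhile, geometric covering problems often have better approximations than general Set Cover~\cite{bronnimann}. To our knowledge, the following question was open: is there a constant-factor approximation for Euclidean datasets of logarithmic, or even polylogarithmic, dimension?

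We show that there is not. Our reductions are randomized, and all hardness statements assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

\begin{enumerate}[label=\textbf{(\arabic*)}]
\item \textbf{A transference theorem.}
If membership in a set system is given by the sign of an inner product in $\R^r$, then its covering problem reduces to sparse navigability in dimension $r+O(\log n)$. The reduction loses only an additive constant in the cover number. It uses no ties between distances.

\item \textbf{An affine construction.}
Using affine hash functions, we build hard set systems in which every element belongs to $o(\log n)$ sets. Hence, for every $\eps>0$, the sparsest navigable graph is hard to approximate within
\[
 (\log n)^{1-\eps}\qquad\text{in dimension }O(\log n).
\]
In dimension $o(\log n)$ the problem can be solved exactly in time $2^{n^{o(1)}}$.

\item \textbf{A partition construction.}
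We sample and hash Feige's reduction~\cite{feige} so that it has a low-dimensional sign representation and keeps its sharp constant. This gives hardness within
\[
 (1-\eps)\ln n\qquad\text{in dimension }O(\log^{2+\eps}n).
\]
From this dimension on, the greedy algorithm is asymptotically optimal.
\end{enumerate}

Section~\ref{sec:preliminaries} fixes the notation and states the PCP theorem that we use. Section~\ref{sec:transference} proves the transference theorem. Sections~\ref{sec:affine} and~\ref{sec:partition} give the two constructions, and the latter ends with a summary across dimensions. Three auxiliary proofs appear in Appendix~\ref{app:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Navigation model}

\begin{definition}
Let $P\subset\R^d$ be finite. A directed graph $G=(P,E)$ is \emph{navigable} if for all distinct $u,t\in P$ there is an edge $(u,v)\in E$ with $\|v-t\|<\|u-t\|$. We write $\opt(P)$ for the least number of edges in a navigable graph on $P$.
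\end{definition}

All norms are Euclidean, and inputs have integer coordinates written in binary. An algorithm has \emph{ratio} $\rho$ if it returns a navigable graph with at most $\rho\cdot\opt(P)$ edges. We compare distances through the \emph{score}
\[
 g_t(v)=\|t\|^2-\|v-t\|^2=2\ip{v}{t}-\|v\|^2 .
\]
An edge $(u,v)$ leads closer to $t$ exactly when $g_t(v)>g_t(u)$. The origin has score zero for every $t$.

\subsection{Set systems and sign representations}

A \emph{set system} consists of a nonempty finite set $X$ of elements and an indexed family $\mathcal S$ of subsets of $X$. Its \emph{cover number} $\tau$ is the least number of sets whose union is $X$, or $\infty$ if there is no cover.

\begin{definition}
A \emph{sign representation} of dimension $r$ assigns vectors $p_x,q_S\in\Z^r$ to the elements and sets so that
\[
 \ip{p_x}{q_S}\geq1\quad\text{if }x\in S,
 \qquad
 \ip{p_x}{q_S}\leq-1\quad\text{if }x\notin S.
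\]
\end{definition}

The following use of the moment curve is standard; see Alon, Frankl and R\"odl~\cite{afr}.

\begin{lemma}
\label{lem:moment}
If every element lies in at most $f$ sets, then a sign representation of dimension $2f+1$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Identify the sets with the integers $1,\ldots,|\mathcal S|$, and put $q_S=(1,S,\ldots,S^{2f})$. Let $p_x$ be the coefficient vector of $1-2\prod_{S\ni x}(z-S)^2$. This polynomial equals $1$ at the sets containing $x$, and is at most $-1$ at every other integer.
\end{proof}

\subsection{Projection games}

A \emph{projection game} $\mathcal G$ is a bipartite multigraph with a left alphabet $\Sigma$, a right alphabet $\Sigma'$, and a map $\pi_e:\Sigma\to\Sigma'$ for every edge $e$. A labeling of the vertices satisfies $e$ if $\pi_e$ maps the left label of $e$ to its right label. The \emph{value} $\val(\mathcal G)$ is the largest fraction of edges that one labeling satisfies.

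\begin{theorem}[Moshkovitz--Raz~\cite{mr}, Dinur--Steurer~\cite{ds}]
\label{thm:pcp}
For every $\eta\in(0,1)$, a polynomial-time algorithm maps each 3-CNF formula of sufficiently large size $s$ to a projection game $\mathcal G$ with $\ln|\Sigma|\leq(\ln s)^\eta$. If the formula is satisfiable, then $\val(\mathcal G)=1$. Otherwise, $\val(\mathcal G)\leq(\ln s)^{-3}$.
\end{theorem}

This statement combines two results. For a soundness parameter $\gamma=\gamma(s)$, Moshkovitz and Raz construct games with perfect completeness, $s^{1+o(1)}\gamma^{-O(1)}$ edges, and $\ln|\Sigma|\leq\gamma^{-c_0}$, where $c_0$ is an absolute constant. Dinur and Steurer prove that the $j$-fold parallel repetition of a projection game of value at most $\gamma$ has value at most $(4\gamma)^{j/4}$. Take $\gamma=(\ln s)^{-\eta/(2c_0)}$ and a sufficiently large constant $j$.

We may assume that $|\Sigma|\geq2$ and, by repeating every edge, that there are at least $s$ edges. To give the left vertices equal weight, replace each one by as many \emph{copies} as its degree. Let $A$ be the set of all copies, so that $|A|\geq s$.

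\begin{definition}
A \emph{slot} at a right vertex $b$ is a pair $(a,e)$, where $e$ is an edge at $b$ and $a$ is a copy of the left endpoint of $e$. A \emph{random $D$-tuple of slots} is obtained as follows. Choose $b$ with probability proportional to its degree. Then, $D$ times independently, choose a uniform edge at $b$ and a uniform copy of its left endpoint.
\end{definition}

The copy in each slot of a random tuple is uniformly distributed on $A$. Given lists $L_a\subseteq\Sigma$ for $a\in A$, two slots $(a,e)$ and $(a',e')$ \emph{agree} if $\pi_e(L_a)\cap\pi_{e'}(L_{a'})\neq\emptyset$.

\begin{lemma}
\label{lem:agreement}
If every list has size at most $\Lambda$, then a random pair of slots agrees with probability at most $\Lambda^2\val(\mathcal G)$.
\end{lemma}

This is the usual list-decoding argument, which we include in Appendix~\ref{app:agreement}.

\section{The transference theorem}
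\label{sec:transference}

It is easy to make one point face a given covering problem. Its edges, however, are a negligible part of the whole graph. We need most points to face the same problem, and they must be unable to solve it by linking to one another.

\begin{theorem}
\label{thm:transference}
There are an absolute constant $Y_0$ and a randomized algorithm with the following properties. The input is a set system with $U$ elements and $m$ sets, a sign representation of dimension $r$, and an integer $K\geq1$. Put
\[
 Y=\max\{m,K,\lceil\ln U\rceil,Y_0\},\qquad N=UY^{13}.
\]
In time polynomial in $K$ and the input length, the algorithm outputs a set $P\subset\Z^d$. With probability at least $9/10$, we have $N\leq|P|\leq2N$ and $d=r+O(\log N)$, and moreover
\begin{enumerate}[label=(\roman*)]
\item $\opt(P)\leq N(\tau+5)$;
\item if $\tau>K$, then $\opt(P)>NK$.
\end{enumerate}
\end{theorem}

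\paragraph{Proof overview.}
The dataset contains $N$ sources, one point for each set, several targets for each element, and a hub at the origin. A target's own codeword keeps it far from all other targets. The hub handles every pair except a source heading for a target and the pairs that start at one of the few set points. A set point helps a source exactly when the set contains the target's element.

The targets of one element rank the sources in different orders. We choose these orders so that every source beats any $K$ rivals in at least one of them. Links between sources then cannot replace a cover. The number of orders is polynomial in $K$ and $\log N$, which is what preserves the leading constant in Section~\ref{sec:partition}.

\subsection{Separating directions}

Families of orders with this property were studied by Spencer~\cite{spencer}. We need orders that are induced by linear functionals in logarithmic dimension.

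\begin{lemma}
\label{lem:directions}
With the parameters of Theorem~\ref{thm:transference}, let $k=\lceil100\ln N\rceil$ and $W=Y^9$. Choose $y_1,\ldots,y_N$ and $w_1,\ldots,w_W$ independently and uniformly from $\{-1,1\}^k$. If $Y_0$ is large enough, then with probability at least $9/10$ both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\ip{y_i}{y_{i'}}\leq k/4$ whenever $i\neq i'$.
\item For every $i$ and every set $I$ of at most $K$ other indices, some $w_j$ satisfies $\ip{y_i}{w_j}>0$ and $\ip{y_i}{w_j}>\ip{y_{i'}}{w_j}$ for all $i'\in I$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:directions}.

\subsection{The Euclidean realization}

\begin{proof}[Proof of Theorem~\ref{thm:transference}]
Sets with the same vector $q_S$ have the same elements, so we keep only one of them. No $q_S$ is zero. Sample vectors as in Lemma~\ref{lem:directions}, and assume (a) and (b). Put
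\[
 \Gamma=3k^2+\max_S\|q_S\|^2 .
\]
The dataset lies in $\Z^k\times\Z^r\times\Z^k$ and consists of
\begin{itemize}
\item the \emph{hub} $o=(0,0,0)$;
\item the \emph{sources} $u_i=(0,0,y_i)$, for $i\in[N]$;
\item the \emph{set points} $v_S=(0,q_S,0)$;
\item for every element $x$ and every $j\in[W]$, a group of $K+1$ \emph{targets}
\[
 t=(3R\,c_t,\ \Gamma p_x,\ k\,w_j).
\]
\end{itemize}
Here $R$ is a positive integer that bounds the norm of the last two blocks of every point. The codewords $c_t$ are distinct members of $\{y_1,\ldots,y_N\}$. There are enough of them, because the number of targets is
\[
 T=UW(K+1)\leq UY^{11}.
\]
Thus $N\leq|P|=1+N+m+T\leq2N$, and all coordinates have polynomial bit length.

Fix a target $t$ belonging to $(x,j)$. The scores of the other points are
\begin{align}
 g_t(u_i)&=2k\ip{y_i}{w_j}-k\in[-3k^2,3k^2], \label{eq:source}\\
 g_t(v_S)&=2\Gamma\ip{p_x}{q_S}-\|q_S\|^2
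 \quad\begin{cases}>3k^2,&x\in S,\\<0,&x\notin S,\end{cases} \label{eq:set}\\
 g_t(t')&\leq2\left(\frac{9R^2k}{4}+R^2\right)-9R^2k<0
 \qquad\text{for every target }t'\neq t. \label{eq:target}
\end{align}
The last line uses (a).

To prove (i), take a cover of size $\tau$. Join the hub to every point in both directions. Join every set point to all other set points and to all targets. Join every source to the set points of the cover. The number of edges is at most
\[
 2|P|+m(m+T)+N\tau\leq N(\tau+5).
\]

We check navigability from $u$ toward $z$. If either point is the hub, there is a direct edge. If $g_z(u)<0$, the edge to the hub makes progress. This occurs in each of the following cases.
\begin{itemize}
\item Both points are sources, since then $g_z(u)\leq k/2-k$ by (a).
\item One is a source and the other is a set point, since they are orthogonal.
\item $u$ is a target and $z$ is not, since then $\|u-z\|\geq3R\sqrt k>\|z\|$.
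\item Both points are targets, by~\eqref{eq:target}.
\end{itemize}
In the remaining cases, either $u$ is a set point with a direct edge to $z$, or $u$ is a source and $z$ is a target. For the latter, \eqref{eq:source} and~\eqref{eq:set} show that a set of the cover makes progress.

To prove (ii), suppose that $\tau>K$ and that some source $u_i$ has at most $K$ out-neighbors. The set points among them miss an element $x$. Apply (b) to the sources among them, obtaining an index $j$. One of the $K+1$ targets belonging to $(x,j)$, say $t$, is not an out-neighbor of $u_i$.

By the choice of $j$, the score $g_t(u_i)$ is positive and exceeds the score of every neighboring source. All other out-neighbors have nonpositive score, by~\eqref{eq:set}, \eqref{eq:target} and $g_t(o)=0$. No edge out of $u_i$ leads closer to $t$. Hence, in a navigable graph, each of the $N$ sources has out-degree greater than $K$.
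\end{proof}

Every distance comparison in this proof is strict. In particular, the out-neighbors in the proof of (ii) are strictly farther from $t$ than $u_i$ is. Both conclusions therefore hold under any tie-breaking rule, and after any sufficiently small perturbation of $P$.

\section{The affine construction}
\label{sec:affine}

By Lemma~\ref{lem:moment}, logarithmic dimension is available as soon as every element lies in $O(\log n)$ sets. We show that the covering problem remains hard within almost the same factor.

\begin{theorem}
\label{thm:log}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and fix $\eps>0$. No polynomial-time algorithm has ratio $(\ln n)^{1-\eps}$ on $n$-point Euclidean datasets of dimension $O(\log n)$. The constant in the dimension bound is absolute.
\end{theorem}

\paragraph{Proof overview.}
We follow the biased long-code approach to hypergraph vertex cover of Dinur, Guruswami, Khot and Regev~\cite{dgkr}, using only zero sets of affine functions. Each copy receives a family of subsets of $\Sigma$, and a label selects the $1/q$ fraction of them that contain it. If a cover selects at most half of the family, a few unselected members cover all but $O(q)$ labels. These remaining labels form a short list, and the elements force the lists to agree. The family is small enough that we can enumerate all relevant tuples.

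\subsection{Residual lists}

Let $q$ be a prime. Identify $\Sigma$ with a subset of $\F_q^h$, where $h=\lceil\log_q|\Sigma|\rceil$. Let $\Phi$ be the family of all affine functions $\F_q^h\to\F_q$, so that $|\Phi|\leq q^2|\Sigma|$. Put $f=\lceil2q\ln|\Sigma|\rceil$. For $\bar\varphi=(\varphi_1,\ldots,\varphi_f)\in\Phi^f$, define the \emph{residual list}
\[
 L(\bar\varphi)=\{\sigma\in\Sigma:\varphi_i(\sigma)\neq0\text{ for all }i\}.
\]

\begin{lemma}
\label{lem:residual}
If $\Psi\subseteq\Phi$ and $|\Psi|\geq|\Phi|/2$, then some $\bar\varphi\in\Psi^f$ has $|L(\bar\varphi)|<16q$.
\end{lemma}

\begin{proof}
Let $L\subseteq\Sigma$ have size at least $16q$. The values of a uniform $\varphi\in\Phi$ are uniform and pairwise independent. Its number of zeros in $L$ thus has mean $\mu=|L|/q$ and variance at most $\mu$. By Chebyshev's inequality, this number is below $\mu/2$ with probability at most $4/\mu\leq1/4$. So some $\varphi\in\Psi$ vanishes on at least a $1/(2q)$ fraction of $L$.

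Start from $L=\Sigma$, and repeatedly delete the zeros of such a function. Since $|\Sigma|(1-1/(2q))^f\leq1$, the size drops below $16q$ within $f$ steps. Fill the rest of the tuple with arbitrary members of $\Psi$.
\end{proof}

\subsection{The set system}

The sets are indexed by $A\times\Phi$. An element consists of two slots $(a,e)$ and $(a',e')$ at the same right vertex, together with tuples $\bar\varphi,\bar\varphi'\in\Phi^f$ such that
\begin{equation}
 \pi_e(L(\bar\varphi))\cap\pi_{e'}(L(\bar\varphi'))=\emptyset.
\label{eq:disjoint}
\end{equation}
It belongs to the sets $(a,\varphi_i)$ and $(a',\varphi_i')$ for $i\in[f]$, and to no others. Elements exist, because the zero function has an empty residual list.

\begin{lemma}
\label{lem:affine}
If $\val(\mathcal G)=1$, then $\tau\leq|A||\Phi|/q$. If $\val(\mathcal G)<1/(512q^2)$, then $\tau>|A||\Phi|/8$.
\end{lemma}

\begin{proof}
Given a labeling that satisfies every edge, let $\sigma_a$ be the label of the vertex underlying the copy $a$. Select the $|A||\Phi|/q$ sets $(a,\varphi)$ with $\varphi(\sigma_a)=0$. If an element were uncovered, we would have $\sigma_a\in L(\bar\varphi)$ and $\sigma_{a'}\in L(\bar\varphi')$. Both labels project to the label of the common right vertex, contrary to~\eqref{eq:disjoint}.

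Conversely, consider any selection of at most $|A||\Phi|/8$ sets. Call a copy \emph{light} if at most half of its sets are selected. At least three quarters of the copies are light. For each light $a$, Lemma~\ref{lem:residual} gives a tuple of unselected functions whose residual list $L_a$ has size below $16q$. Give the other copies empty lists.

In a random pair of slots, both copies are light with probability at least $1/2$. By Lemma~\ref{lem:agreement}, the slots agree with probability at most $256q^2\val(\mathcal G)<1/2$. So some pair of slots has two light copies and does not agree. Together with the two tuples, it forms an uncovered element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We may assume $\eps<1/2$. Apply Theorem~\ref{thm:pcp} with $\eta=\eps/3$. Choose a prime $q$ between $(\ln s)^{1-2\eta}$ and twice this number. For large $s$ we have $(\ln s)^{-3}<1/(512q^2)$, and
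\[
 f=O\bigl((\ln s)^{1-\eta}\bigr),\qquad
 \ln|\Phi|=O\bigl((\ln s)^\eta\bigr).
\]
Thus $|\Phi|^{2f}=s^{O(1)}$, and the set system can be written down in polynomial time. Every element lies in at most $2f$ sets. Lemma~\ref{lem:moment} gives a sign representation of dimension $4f+1=o(\ln s)$.

Apply Theorem~\ref{thm:transference} with $K=\lfloor|A||\Phi|/8\rfloor$. The dataset has $s\leq n\leq s^{O(1)}$ points and dimension $O(\log n)$. By Lemma~\ref{lem:affine}, its optimum is at most $N(|A||\Phi|/q+5)$ when the formula is satisfiable, and exceeds $NK$ otherwise. For large $s$, the ratio of these bounds is at least
\[
 q/9>(\ln n)^{1-\eps}.
\]
An algorithm with the stated ratio would therefore decide satisfiability in randomized polynomial time.
\end{proof}

\section{The partition construction}
\label{sec:partition}

The affine construction may cover an element many times in a satisfiable instance, which costs a factor in the gap. Partition systems, introduced by Lund and Yannakakis~\cite{ly} and sharpened by Feige~\cite{feige}, avoid this loss. Moshkovitz~\cite{moshkovitz} and Dinur and Steurer~\cite{ds} used them to prove that $(1-\eps)\ln n$ is NP-hard for unrestricted Set Cover. Our task is to obtain this gap together with a small sign representation.

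\begin{theorem}
\label{thm:sharp}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and fix $\eps>0$. No polynomial-time algorithm has ratio $(1-\eps)\ln n$ on $n$-point Euclidean datasets of dimension $O(\log^{2+\eps}n)$.
\end{theorem}

\paragraph{Proof overview.}
The elements are organized in blocks, each attached to a constant number of slots. We reduce two quantities to nearly $\log n$: by sampling, the number of blocks that meet a copy, and by hashing, the number of right labels seen by a block. The dimension is essentially their product. Hashing creates collisions, but the analysis tolerates these as long as each hash value is reached from few slots of the block.

\subsection{Sampling and hashing}

Fix $\eta\in(0,1/10)$, and let $\mathcal G$ be given by Theorem~\ref{thm:pcp}. Let $\ell=\lceil C\ln s\rceil$, where the constant $C$ is chosen later, and assume throughout that $s$ is large in terms of $\eta$ and $C$. Put
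\[
 \kappa=\lceil2/\eta\rceil,\qquad D=\lceil\kappa/\eta\rceil,\qquad
 \Lambda=2D\ell,\qquad H=\lceil\Lambda^{1+2/\kappa}\rceil,
\]
\[
 B=\left\lceil\frac{32}{\eta}\,\ell|A|\ln(4|\Sigma|)\right\rceil,\qquad
 \Delta=\left\lceil\frac{100BD^2}{\eta|A|}\right\rceil .
\]
Then $H=O(\ell^{1+\eta})$ and $\Delta=O(\ell(\ln s)^\eta)$.

Sample $B$ independent \emph{blocks}. Block $j$ consists of a random $D$-tuple of slots $(a_{ji},e_{ji})_{i\in[D]}$ and an independent uniform function $h_j:\Sigma'\to[H]$. Discard every block that shares a copy with more than $\Delta$ other sampled blocks.

A family $\mathcal F\subseteq A\times\Sigma$ defines lists $L_a=\{\sigma:(a,\sigma)\in\mathcal F\}$. Its \emph{pattern} in block $j$ is
\[
 Q_j(\mathcal F)=\bigl\{\bigl(h_j(\pi_{e_{ji}}(\sigma)),\,i\bigr):
 i\in[D],\ \sigma\in L_{a_{ji}}\bigr\}\subseteq[H]\times[D].
\]
Call a subset of $[H]\times[D]$ \emph{thin} if it has at most $(1+\eta)D\ell$ pairs, and each value in $[H]$ occurs in at most $\kappa$ of them.

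\begin{lemma}
\label{lem:thin}
Suppose that $\val(\mathcal G)\leq(\ln s)^{-3}$. With probability at least $9/10$, every family $\mathcal F$ with $|\mathcal F|\leq\ell|A|$ has a thin pattern in some retained block.
\end{lemma}

\begin{proof}
Fix $\mathcal F$, and consider one random block. The sum of its $D$ list sizes has expectation at most $D\ell$. By Markov's inequality, this sum is at most $(1+\eta)D\ell\leq\Lambda$ with probability at least $\eta/(1+\eta)$.

Apply Lemma~\ref{lem:agreement} after emptying all lists larger than $\Lambda$. The probability that the sum is this small and two slots agree is at most $D^2\Lambda^2\val(\mathcal G)=o(1)$.

Now condition on slots for which the sum is this small and no two agree. Their projected lists are disjoint and contain at most $\Lambda$ labels in total. If a hash value is reached from more than $\kappa$ slots, then $\kappa+1$ distinct labels have the same hash. This has probability at most $\Lambda^{\kappa+1}/H^\kappa\leq1/\Lambda$. Altogether, the pattern is thin with probability at least $\eta/2$.

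By a Chernoff bound, fewer than $\eta B/4$ sampled blocks have thin patterns with probability at most
\[
 e^{-\eta B/16}\leq(4|\Sigma|)^{-2\ell|A|}.
\]
There are at most $4^{\ell|A|}$ choices for the list sizes, and at most $|\Sigma|^{\ell|A|}$ choices for their contents. Hence, with probability $1-o(1)$, every family has at least $\eta B/4$ thin patterns.

Finally, a block shares a copy with at most $BD^2/|A|$ others in expectation. It is therefore discarded with probability at most $\eta/100$. With probability at least $24/25$, fewer than $\eta B/4$ blocks are discarded, and the claim follows.
\end{proof}

\subsection{The set system and its representation}

Choose a list $Z$ of
\[
 M=\lceil2HD\,e^{(1+4\eta)\ell}\rceil\leq e^{(1+5\eta)\ell}
\]
independent uniform functions $z:[H]\to[D]$. The elements are the pairs $(j,z)$, where $j$ is a retained block and $z\in Z$. The sets are indexed by $A\times\Sigma$. The set $(a,\sigma)$ contains $(j,z)$ if, for some $i\in[D]$,
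\begin{equation}
 a_{ji}=a\qquad\text{and}\qquad z\bigl(h_j(\pi_{e_{ji}}(\sigma))\bigr)=i.
\label{eq:membership}
\end{equation}
With probability at least $24/25$ some block is retained, as in the last proof. We declare failure otherwise.

\begin{lemma}
\label{lem:partition}
If $\val(\mathcal G)=1$, then $\tau\leq|A|$. If $\val(\mathcal G)\leq(\ln s)^{-3}$, then $\tau>\ell|A|$ with probability at least $9/10-o(1)$.
\end{lemma}

\begin{proof}
Given a labeling that satisfies every edge, select for each copy the set of its label. All slots of block $j$ project to the same right label $\beta$. The element $(j,z)$ is covered from slot $z(h_j(\beta))$.

For the second claim, say that $z$ \emph{avoids} $Q\subseteq[H]\times[D]$ if $(h,z(h))\notin Q$ for all $h$. A family $\mathcal F$ leaves $(j,z)$ uncovered exactly when $z$ avoids $Q_j(\mathcal F)$. Let $Q$ be thin, and let $c_h$ count its pairs with first coordinate $h$. Since $c_h/D\leq\eta$, a uniform $z$ avoids $Q$ with probability
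\[
 \prod_{h\in[H]}\left(1-\frac{c_h}{D}\right)
 \geq\exp\left(-(1+2\eta)\frac{|Q|}{D}\right)
 \geq e^{-(1+4\eta)\ell}.
\]
There are at most $2^{HD}$ patterns. Except with probability $2^{HD}e^{-2HD}=o(1)$, every thin pattern is thus avoided by a member of $Z$. Lemma~\ref{lem:thin} completes the proof.
\end{proof}

\begin{lemma}
\label{lem:representation}
This set system has a sign representation of dimension $(\Delta+1)HD+2D+1$, computable in polynomial time.
\end{lemma}

\begin{proof}
Greedily color the retained blocks by $\chi(j)\in[\Delta+1]$, so that distinct blocks sharing a copy receive different colors. Use coordinates indexed by $[\Delta+1]\times[H]\times[D]$, with standard basis vectors $\mathbf b(c,h,i)$, and put
\[
 p'_{(j,z)}=\sum_{h\in[H]}\mathbf b\bigl(\chi(j),h,z(h)\bigr),
 \qquad
 q'_{(a,\sigma)}=\sum_{\substack{j\text{ retained},\ i\in[D]\\ a_{ji}=a}}
 \mathbf b\bigl(\chi(j),h_j(\pi_{e_{ji}}(\sigma)),i\bigr).
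\]
A copy occurs in at most one block of each color. So $\ip{p'_{(j,z)}}{q'_{(a,\sigma)}}$ always lies in $\{0,\ldots,D\}$. If $a$ occurs in block $j$, it equals the number of indices $i$ satisfying~\eqref{eq:membership}.

Identify $A$ with $\{1,\ldots,|A|\}$, and consider
\[
 2\ip{p'_{(j,z)}}{q'_{(a,\sigma)}}-1-2D\prod_{i=1}^D(a-a_{ji})^2 .
\]
If $a$ occurs in block $j$, the product vanishes. The expression is then at least $1$ in case of membership, and equals $-1$ otherwise. If $a$ does not occur, the product is at least $1$, and the expression is at most $-1$. The last two terms form a polynomial of degree $2D$ in $a$ with coefficients depending only on $j$. They are realized by $2D+1$ further coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $\eps<1/2$, and take $\eta=\eps/8$. Choose a constant $c\geq1$, depending only on $\eta$, with $|A||\Sigma|\leq s^c$. Put $C=15(c+1)/\eta$. Since $\ell=O(\ln s)$, the set system has polynomial size.

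Apply Theorem~\ref{thm:transference} with $K=\ell|A|$. For large $s$, both $B$ and $Y$ are at most $s^{c+1}$. The number of points satisfies
\[
 s\leq n\leq2BMY^{13}\leq s^{15(c+1)}e^{(1+5\eta)\ell}\leq e^{(1+6\eta)\ell}.
\]
By Lemma~\ref{lem:representation}, the dimension is
\[
 O(\Delta H+\log n)=O\bigl((\log n)^{2+2\eta}\bigr).
\]
With probability at least $2/3$, the optimum is at most $N(|A|+5)$ when the formula is satisfiable, and exceeds $N\ell|A|$ otherwise. As $|A|\geq s$, the ratio of these bounds is at least $(1-7\eta)\ln n$ for large $s$. This exceeds $(1-\eps)\ln n$.
\end{proof}

\subsection{Approximability across dimensions}

The following two upper bounds are folklore consequences of~\cite{arya,conway,khanna}. We recall their proof in Appendix~\ref{app:upper}.

\begin{proposition}
\label{prop:upper}
The sparsest navigable graph on $n$ points in $\R^d$ can be approximated within $1+\ln n$ in polynomial time. It can be computed exactly in time $n^{3^d}$ times a polynomial in the input length.
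\end{proposition}

Combining this with Theorems~\ref{thm:log} and~\ref{thm:sharp} gives the following picture.

\begin{corollary}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and fix $\eps>0$. The best polynomial-time ratio for the sparsest navigable graph is
\[
 \begin{cases}
 (\log n)^{1-o(1)},&\text{in dimension }C_0\log n,\\[1mm]
 (1+o(1))\ln n,&\text{in dimension }\log^{2+\eps}n\text{ and above},
 \end{cases}
\]
where $C_0$ is an absolute constant. Here each $o(1)$ means that no fixed improvement, in the exponent or in the leading constant respectively, is possible. In dimension $o(\log n)$, the problem can be solved exactly in time $2^{n^{o(1)}}$ times a polynomial in the input length.
\end{corollary}

In particular, no hardness result of this kind extends to dimension $o(\log n)$, unless NP has randomized algorithms running in time $2^{n^{o(1)}}$.

\section{Discussion}
\label{sec:discussion}

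The transference theorem identifies the property of a covering problem that matters for Euclidean navigation: the dimension of a sign representation. No margin is needed. This is why bounded frequency and polynomial interpolation can replace dimension reduction, and why a logarithmic number of coordinates already carries nearly all the hardness of the general problem.

Two gaps remain. In dimension $O(\log n)$ we determine the exponent of the logarithm, but not the exact order of the ratio. Our sharp bound pays one logarithmic factor for the blocks at a copy and another for the labels in a block, and we do not know whether both are necessary. Second, our reductions are randomized, so they do not give hardness under $\mathrm P\neq\mathrm{NP}$ alone. For Theorem~\ref{thm:log}, the only randomized step is Lemma~\ref{lem:directions}.

\appendix
\section{Auxiliary proofs}
\label{app:proofs}

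\subsection{Proof of Lemma~\ref{lem:agreement}}
\label{app:agreement}

\begin{proof}
Construct a random labeling, with independent choices at all vertices. At a left vertex, choose a uniform copy $a$ and then a uniform label from $L_a$. At a right vertex $b$, choose a uniform edge $e'$ at $b$, a uniform copy $a'$ of its left endpoint, and a uniform $\sigma'\in L_{a'}$. Label $b$ by $\pi_{e'}(\sigma')$. If a chosen list is empty, use an arbitrary label.

Let $e$ be a uniform edge. Let $a$ and $(a',e')$ be the choices made at its two endpoints. Then $(a,e)$ and $(a',e')$ are distributed as a random pair of slots. Whenever they agree, the chosen labels satisfy $e$ with conditional probability at least $\Lambda^{-2}$. The expected fraction of satisfied edges is at most $\val(\mathcal G)$, which proves the bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:directions}}
\label{app:directions}

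\begin{proof}
By Hoeffding's inequality, (a) fails with probability at most $N^2e^{-k/32}\leq1/N$. Condition on vectors $y_i$ satisfying (a). Any two of them differ in at least $3k/8$ coordinates.

Fix $i$ and $I$, and let $\mathcal E\subseteq\{-1,1\}^k$ be the set of vectors $w$ satisfying the inequalities in (b). Define $\beta\in(0,1)$ by
\[
 \beta^2k=6\ln(2K+2).
\]
Let $\nu$ be the distribution in which each coordinate of $w$ independently equals that of $y_i$ with probability $(1+\beta)/2$.

Each of the at most $K+1$ inequalities asks that a sum of at least $3k/8$ independent signs of mean $\beta$ be positive. By Hoeffding's inequality, it fails under $\nu$ with probability at most
\[
 \exp(-3\beta^2k/16)\leq\frac1{2K+2}.
\]
Thus $\nu(\mathcal E)\geq1/2$. The density of $\nu$ with respect to the uniform distribution has second moment $(1+\beta^2)^k\leq(2K+2)^6$. By Cauchy--Schwarz, a uniform vector lies in $\mathcal E$ with probability at least
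\[
 \frac1{4(2K+2)^6}\geq\frac1{4^7Y^6}.
\]
All $W=Y^9$ directions therefore miss $\mathcal E$ with probability at most $\exp(-Y^3/4^7)$.

Since $\ln N\leq Y+13\ln Y$, there are at most $N^{K+1}\leq\exp(4Y^2)$ pairs $(i,I)$ when $Y$ is large. A union bound proves (b), provided that $Y_0$ is a sufficiently large constant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
\label{app:upper}

\begin{proof}
The out-neighborhoods of different points can be chosen independently. At $u$, a candidate $v$ covers the points $t\neq u$ with $\|v-t\|<\|u-t\|$. Greedy Set Cover gives the ratio $1+\ln n$.

For the exact algorithm, we bound the size of an optimal out-neighborhood. Repeatedly join $u$ to its nearest uncovered point. If $v$ is chosen before $v'$, then
\[
 \|v-v'\|\geq\|u-v'\|\geq\|u-v\|.
\]
So the directions from $u$ to the chosen points make pairwise angles of at least $60^\circ$. The corresponding unit vectors are at distance at least one from each other, and a volume comparison shows that there are at most $3^d$ of them. It suffices to enumerate all out-neighborhoods of at most this size.
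\end{proof}

\end{document}
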